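\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Prime factors of knots on a positive template]{Sharp bounds for the number of prime factors of knots on a positive template}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sullivan showed that the closed orbits of a positive braided template have boundedly many prime factors. Let $r$ be the rank of the fundamental group of the complement of the template. We prove that the number of prime factors is at most $r$. We also remove the braiding hypothesis: on any positive template the number is at most $\lfloor (4r-2)/3\rfloor$. Both bounds are attained for every $r\ge 2$.
\end{abstract}

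\subjclass[2020]{37D45; 57K10}
\keywords{Templates, prime knots, composite knots, positive diagrams, rank}
\maketitle

\section{Introduction}

A template is a branched surface with a semi-flow whose closed orbits reproduce, as knots, the closed orbits in a hyperbolic invariant set of a three-dimensional flow. According to a conjecture of Birman and Williams \cite{BW}, the number $F(k)$ of prime factors should be bounded as $k$ runs over the closed orbits of a fixed template $T$. This fails in general \cite{S94,G}. Sullivan \cite{S05} proved it for positive braided templates, with a constant that grows factorially in the number $J$ of joining charts.

Here we find the sharp bound, and we extend the theorem to positive templates that are not braided. Let $r(T)$ be the least number of generators of $\pi_1(S^3\setminus T)$. Theorem~\ref{thm_main} says that
\[
\begin{aligned}
F(k)&\le r(T) &&\text{if $T$ is positive and braided,}\\
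F(k)&\le \lfloor (4r(T)-2)/3\rfloor &&\text{if $T$ is positive,}
\end{aligned}
\]
and that neither bound can be lowered for any value of $r(T)$. When the exterior of $T$ is a handlebody the bounds are $J+1$ and $\lfloor(4J+2)/3\rfloor$.

Section 2 sets up templates and discusses earlier work. Section 3 recalls our two main tools, theorems of Ozawa and Weidmann. The bounds are proved in Section 4, and Section 5 constructs templates that attain them.

\section{Templates}

Our conventions are those of \cite{S05}; see also \cite{GHS}. A template $T\subset\R^3\subset S^3$ is assembled from $J\ge1$ joining charts and $J$ splitting charts, and we take it to be connected. It collapses to a directed trivalent graph $\Gamma$. The vertices of $\Gamma$ are \emph{joins}, with two incoming edges, and \emph{splits}, with two outgoing edges. The part of $T$ along an edge is a \emph{band}.

As in \cite[Section 4]{S05}, we place $T$ so that the vertical projection $\pi$ is regular on $\Gamma$ and the bands lie flat except for half twists. At a join two bands arrive side by side and one of them, the \emph{upper} band, slides over the other. Vertices and half twists are kept away from the crossings of $\Gamma$. The diagram of a closed orbit then has three kinds of crossings.
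\begin{itemize}
\item \emph{Band crossings} lie at the crossings of $\Gamma$.
\item \emph{Twist crossings} lie in the half twists, where any two strands cross exactly once.
\item \emph{Join crossings} lie at the joins. There a strand of the upper band passes at most once over each strand of the lower band, and strands of the same band do not cross.
\end{itemize}
The template is \emph{positive} if it can be so placed that all crossings of its closed orbits are positive. It is \emph{positive braided} if, in addition, the bands wind monotonically about a vertical axis, so that the diagrams are closed braids. Negative crossings throughout are covered by taking mirror images.

For a compact polyhedron $X\subset S^3$ let $r(X)$ be the rank of $\pi_1(S^3\setminus X)$. Alexander duality gives $r(T)\ge \dim H_1(T)=J+1\ge2$, and $r(T)=J+1$ if the exterior is a handlebody. Upper estimates can be read from a picture. If $\Gamma$ has $x$ crossings, then
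\[
r(T)\le J+1+x,
\]
because adding a vertical tunnel at each crossing makes the exterior a handlebody of that genus. If $T$ is braided and some half-plane bounded by the axis cuts across $w$ bands, then $r(T)\le J+w$, because going once around the axis requires a new Wirtinger generator only at the splits.

Williams \cite{W} proved that the nontrivial knots on the Lorenz template are prime. When both of its strips are given positive twists, composite knots appear, and Sullivan \cite{S08} showed that they have two prime factors. These templates have $r(T)=2$. Positive diagrams that are not presented as braids arise in his study of Robinson's attractor \cite{S98}. The general constant given in \cite{S05} is
\[
1+\dim H_1(T)+J\bigl(1+(2J)!\bigr)\bigl(2J(1+(2J)!)-1\bigr).
\]
It depends only on $J$, and for that reason it cannot apply to every embedding. Let the outer strip of the braided Lorenz template follow the closed braid $\sigma_1^3\cdots\sigma_m^3$. The orbit that stays on this strip is a sum of $m$ trefoils, while the constant is $18$. (Knotted bands escape Claim~1 in the proof of \cite[Lemma 4.5]{S05}.) So some measure of the embedding, such as $r(T)$, has to enter. Our proof does not use the theorem of \cite{S05}.

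We shall work with a flat model. Fix a closed orbit $k$ with positive diagram $D$. Let $\Sigma_0$ be a ribbon surface with core $\Gamma$ and the blackboard framing. Then $\pi|\Sigma_0$ is an immersion. It is two-to-one over disjoint \emph{squares}, one at each crossing of $\Gamma$, and injective elsewhere. Since $T$ and $\Sigma_0$ both collapse to $\Gamma$, we have $r(T)=r(\Sigma_0)$. For $A\subset\Sigma_0$ write $A\x I$ for a thin vertical thickening. We place $k$ in $\Sigma_0\x I$, keeping its diagram $D$, and let $\Delta$ be its diagram on $\Sigma_0$. The crossings of $\Delta$ are the twist and join crossings. The \emph{strands} of $A$ are the projections to $A$ of the components of $k\cap(A\x I)$.

The surface $\Sigma_0$ is foliated by \emph{ties}, the segments across the bands, and $\Delta$ runs downstream, transverse to them. A component of $\Sigma_0\setminus\Delta$ that misses $\bd\Sigma_0$ is a \emph{closed face}. It is swept out by a subinterval of a tie with both ends on $\Delta$. So it is either an annulus, or a strip that begins and ends at crossings. In both cases it has a left side and a right side, each running downstream along $\Delta$.

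\begin{lem}\label{lem_strands}
Let $A\subset\Sigma_0$ be a compact subsurface containing no twist crossing.
\begin{enumerate}
\item If $A$ is a disk, its strands are simple. They can be given distinct heights so that at each crossing the higher strand passes over.
\item If $A$ is an annulus, a strand joining its two boundary circles is simple. Of two such strands, one passes over the other at all their crossings.
\end{enumerate}
\end{lem}

\begin{proof}
The universal cover of $\Sigma_0$ is a thickened tree. Each lift of $\Delta$ is simple and follows a directed line in the tree. Two lines in a tree have connected intersection, so they enter at most one join along different edges. Hence two lifts have at most one join crossing.

Assign a compact interval of $\R$ to each edge of the tree as follows. At a split the three intervals are equal. At a join the upper and lower bands receive the top and bottom thirds of the outgoing interval. This can be done consistently because a tree has no cycles. The intervals along a directed line are nested; give each lift a height lying in all the intervals along its line. At a join crossing the higher lift passes over. Lifting the disk $A$, and perturbing equal heights, proves (1).

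For (2), pass to the universal cover of $A$, which is a strip. It maps to the universal cover of $\Sigma_0$, so lifted strands are simple and any two cross at most once. Let $a$ be a strand joining the two boundary circles. Two lifts of $a$ have unlinked endpoints, so they cross an even number of times and must be disjoint. Thus $a$ is simple. If $a'$ is a second such strand, its lifts are parallel arcs across the strip. A lift of $a$ crosses each of them at most once, so it always crosses in the same direction. Since the crossings are positive, the same strand is always on top.
\end{proof}

\section{The Theorems of Ozawa and Weidmann}

We refer to \cite{BZ} for the prime factorization of knots. A knot diagram in $S^2=\R^2\cup\{\infty\}$ is \emph{prime} if every circle meeting it transversely in two points has a side free of crossings. The first theorem extends the theorem of Cromwell \cite{C93} on positive braids that was used in \cite{S05}.

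\begin{thm}[Ozawa {\cite[Theorem 1.4]{O}}]\label{thm_O}
A nontrivial knot with a prime positive diagram is prime.
\end{thm}

The second extends Norwood's theorem \cite{N} that two-generator knots are prime. Its analogue for tunnel number is due to Scharlemann and Schultens \cite{SS}.

\begin{thm}[Weidmann \cite{We}]\label{thm_W}
If $K$ is a connected sum of $m$ nontrivial knots, then $r(K)\ge m+1$.
\end{thm}

We also use Grushko's theorem that rank is additive under free products, and the following standard way of producing nontrivial knots.

\begin{lem}\label{lem_twist}
Let a disk meet an oriented knot $K$ transversely in two points, and let $K_q$ be the result of $q$ full twists along the disk. Some $K_q$ is nontrivial in each of the following cases.
\begin{enumerate}
\item The knot crosses the disk twice in the same direction.
\item The directions are opposite, and cutting $K$ along the disk gives a link with nonzero linking number.
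\end{enumerate}
\end{lem}

\begin{proof}
Let $a_2$ be the second coefficient of the Conway polynomial. The knots $K_{q+1}$ and $K_q$ differ by a crossing change, so $a_2(K_{q+1})-a_2(K_q)=\pm\lk(L_q)$, where $L_q$ is obtained by smoothing that crossing. In (1) we have $\lk(L_{q+1})=\lk(L_q)\pm1$. In (2) the link $L_q$ is the given one. In neither case is $a_2(K_q)$ constant.
\end{proof}

Return to the orbit $k$, and suppose $n=F(k)\ge2$. Take disjoint circles in the plane, each meeting $D$ transversely in two points. They cut $S^2$ into \emph{regions}. For a region $R$, closing up $D\cap R$ along the boundary circles gives a knot $k_R$, and $k$ is the connected sum of the $k_R$. The circles form a \emph{factoring system} if every $k_R$ is a nontrivial prime knot. The regions and circles are then the vertices and edges of a tree $G$ with $n$ vertices.

Call an edge of $D$ \emph{inner} if it lies in a half twist and joins two crossings of that half twist.

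\begin{lem}\label{lem_system}
There is a factoring system that misses all inner edges. If $D$ is a closed braid, then $G$ is a path.
\end{lem}

\begin{proof}
Add circles, each with crossings of the current diagram on both sides, until the diagram of every $k_R$ is prime. By Theorem~\ref{thm_O} each $k_R$ is prime or trivial. Erase circles to merge the trivial regions with their neighbors. This gives a factoring system. Choose one with the fewest points on inner edges. No circle meets an edge twice, since it has crossings on both sides.

Suppose a circle $C$ meets an inner edge of some half twist. Then $C$ separates two of its crossings, and the half twist has at least three strands. Regard each strand as running from its first crossing to its last. At least one strand misses $C$. All such strands lie on the same side of $C$, since they cross one another. A crossing $v$ on the other side must belong to two strands that meet $C$. So $v$ is the only crossing of the half twist on its side, it is the first or last crossing on each of its strands, and $C$ meets the two inner edges at $v$.

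Thus $C$ cuts a triangle with vertex $v$ from a face of $D$. By the same reasoning, any other circle entering this triangle meets the same two edges, so we may take $C$ to be the one nearest $v$. Push $C$ across the triangle and past $v$. This transfers a curl from one factor diagram to another and removes two points from inner edges, contrary to our choice.

Finally, let $D$ be a closed braid, and move the circles off the axis. The disk in the plane bounded by any of the circles contains a single arc of $D$, and this arc crosses itself. The resulting loop winds around the axis, so the disk meets the axis. Hence the circles are nested.
\end{proof}

For each circle $C$ let $S_C$ be the sphere formed from a tall vertical cylinder over $C$ and two horizontal disks. We choose the heights so that the spheres are disjoint and the horizontal disks miss $\Sigma_0\x I$.

\section{The Theorem}

\begin{thm}\label{thm_main}
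Let $T$ be a positive template, let $r=r(T)$, and let $k$ be a closed orbit of $T$. Then
\[
F(k)\le\left\lfloor\frac{4r-2}{3}\right\rfloor .
\]
If $T$ is positive braided, then $F(k)\le r$. For every $r\ge2$, each bound is attained on a template of the corresponding kind whose exterior is a handlebody.
\end{thm}

\noindent\emph{Proof.} The examples are in Section 5. Both bounds are at least $2$, so assume $n=F(k)\ge2$ and fix a factoring system as in Lemma~\ref{lem_system}. Like Williams \cite{W} and Sullivan \cite{S05}, we begin by classifying the ways in which the spheres meet the template. We then replace $k$ by knots whose groups are quotients of $\pi_1(S^3\setminus T)$, apply Weidmann's theorem to these, and count the factors lost in the replacement.

Let $\Sigma\subset\Sigma_0$ be the union of the closed faces and a regular neighborhood of $\Delta$. Take the neighborhood so thin that each sphere meets it only in two short arcs, one through each point of $S_C\cap\Delta$. Every component of $\Sigma_0\setminus\Sigma$ reaches $\bd\Sigma_0$. So a loop in $S^3\setminus\Sigma$ can be pushed off $\Sigma_0$ by dragging its intersection points to $\bd\Sigma_0$. Hence
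\begin{equation}\label{eq_trim}
r\ge r(\Sigma).
\end{equation}
The components of $S_C\cap\Sigma$ are arcs and closed curves. Call the closed curves \emph{rings}.

\begin{lem}\label{lem_types}
No ring bounds a disk in $\Sigma_0$. According to the position of the two points of $S_C\cap\Delta$, the set $S_C\cap\Sigma$ has one of five types.
\begin{itemize}
\item[\rm I.] Two arcs, with one point each.
\item[\rm II.] One arc, with both points.
\item[\rm III.] One ring, with both points.
\item[\rm IV.] A ring and an arc, with one point each.
\item[\rm V.] Two arcs with one point each, and a ring separating them on $S_C$.
\end{itemize}
\end{lem}

\begin{proof}
A ring covers $C$ and is embedded in the cylinder over $C$, so it projects homeomorphically onto $C$. Suppose it bounds a disk $U\subset\Sigma_0$. The immersion $\pi|U$ is injective on the boundary, so it is a homeomorphism onto the planar disk bounded by $C$. The arc of $\Delta$ over this disk either lies in $U$ or misses $U$. In the first case it lifts to the universal cover of $\Sigma_0$, so it is simple. In the second case it lies in one band over a single square. In neither case does $D$ have a crossing inside $C$, a contradiction. It follows that $S_C$ contains at most one ring, since two rings would force $C$ into a square.

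An arc of $S_C\cap\Sigma$ ends on $\bd\Sigma$. So it contains one of the two short arcs, and hence a point of $\Delta$. This leaves types I--IV, unless there is a ring $\gamma$ missing $\Delta$.

Such a ring is a core of an annular closed face $f$. The two points of $C\cap D$ then lie on strands of other bands that pass above or below $f$ at squares. Each passage goes from one side of $f$ to the other, and so meets $C$ an odd number of times. There are therefore exactly two passages. They cross $f$ in opposite directions, because $D$ crosses $C$ once each way. Their crossings with the sides of $f$ are positive, so one passes above $f$ and the other below. This is type V.
\end{proof}

Cut $\Sigma$ along all the spheres and call the components \emph{pieces}. Each piece $P$ projects into a region. Its \emph{free boundary} is $P\cap\bd\Sigma$.

The circles miss the inner edges, so all crossings of a half twist with $m\ge2$ strands lie in one piece. The faces to the left and right of the half twist are not closed. Following inner edges from one of these faces to the other, we obtain the following fact.
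\begin{itemize}
\item[$(*)$] A piece containing a twist crossing contains an arc that misses the spheres, has both ends on the free boundary, and has algebraic intersection number at least $2$ with $\Delta$.
\end{itemize}

\begin{lem}\label{lem_free}
Every piece has nonempty free boundary.
\end{lem}

\begin{proof}
We first show that every ring $\gamma$ has winding number zero with respect to the ties. We may suppose $\gamma$ follows a tie where it crosses $\Delta$. If it misses $\Delta$, it is a core of an annular face. If it meets $\Delta$ once, it is an embedded arc from one side of a closed face to the other. In both cases the winding number is zero.

Suppose $\gamma$ meets $\Delta$ at two points $p$ and $q$. It crosses $\Delta$ in opposite directions there. So it consists of two arcs in closed faces, one to the left of $\Delta$ and one to the right, each returning to the side from which it starts. Each arc cuts off a half-disk along a segment of that side from $p$ to $q$, and contributes $\pm\frac12$ to the winding number. The contributions cancel if one segment runs downstream from $p$ and the other upstream.

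Otherwise, exchanging $p$ and $q$ if necessary, both segments run downstream from $p$. At the next crossing of $\Delta$ one of the two faces comes to an end. So the segments reach $q$ before any crossing, and they coincide. The two half-disks then form a disk bounded by $\gamma$, contrary to Lemma~\ref{lem_types}.

Now let $P$ be a piece bounded only by rings. By the Poincar\'e--Hopf theorem $\chi(P)=0$. The map $\pi$ from $P$ to its region $R$ is a covering, and it has degree one because each sphere has at most one ring. So $R$ is an annulus. As $k$ is connected, $D\cap R$ consists of two arcs, each joining the two boundary circles.

Each of the corresponding arcs of $\Delta$ lies in $P$ or misses $P$. One that misses $P$ lies in one band over a single square. It is therefore simple and is wholly above or wholly below $P$, and two such arcs do not cross in $D$. To the arcs in $P$ we can apply Lemma~\ref{lem_strands}(2), by $(*)$. In all cases the two arcs of $D\cap R$ are simple, and one passes over the other at every crossing. So $k_R$ is trivial, a contradiction.
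\end{proof}

Call the rings of types III and IV \emph{ears}, and let $e$ be their number. If $\gamma\subset S_C$ is an ear, at least one of the two open disks of $S_C\setminus(\gamma\x I)$ misses $\Sigma\x I$. Attach to $\Sigma\x I$ a thin $2$--handle with such a disk as its core, one for each ear, and call the result $N$. The spheres cut $N$ into parts $N_P$, one for each piece $P$. Thus $N_P$ is $P\x I$ with a $2$--handle for each ear in $\bd P$.

By Lemma~\ref{lem_free} there are disjoint arcs in $\Sigma$, one for each ring, that end on $\bd\Sigma$, cross their own ring once, and otherwise miss the spheres. Call their thickenings \emph{dual disks}. The dual disks of the ears cancel the $2$--handles, so $N$ and all the $N_P$ are handlebodies. The exterior of $\Sigma\x I$ is the exterior of $N$ with $e$ $1$--handles attached, so $r(\Sigma)=e+r(N)$.

A sphere of type II or III meets $N$ in one disk. Any other sphere meets $N$ in two disks, together with an annulus in type V. These two disks contain one point of $k$ each, and we call them \emph{gates}.

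Delete the edges of types II and III from $G$, and call the remaining components \emph{blocks}. A block is \emph{large} if it has more than one vertex. A region is \emph{isolated} if it forms a block by itself. The spheres of types II and III cut $N$ into handlebodies $N_B$, one for each block $B$. Each of these spheres also meets the exterior of $N$ in one disk. So $\pi_1(S^3\setminus N)$ is the free product of the groups $\pi_1(S^3\setminus N_B)$. By \eqref{eq_trim} and Grushko's theorem,
\begin{equation}\label{eq_blocks}
r\ge e+\sum_B r(N_B).
\end{equation}

For a piece $P$, take $k\cap N_P$ and join its two endpoints in each disk of type II or III by an arc in that disk. Push these arcs slightly into $N_P$ and call the result $t_P$. It is not empty, because the free boundary of $P$ runs alongside $\Delta$. The knot $k_R$ is made of the $t_P$ for the pieces in $R$, together with arcs that join the pairs of gates just beyond their spheres. Since $k_R$ is connected there are two possibilities. If $R$ is isolated, it has only one piece, and $t_P=k_R$. If $R$ belongs to a large block, each $t_P$ consists of arcs, each running from an entrance gate to an exit gate.

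Call a region \emph{bad} if it has a piece $P$ such that $N_P$ is a ball and $t_P$ is connected and knotted in that ball. Otherwise call it \emph{good}. Let $g$ be the number of good regions and $b$ the number of large blocks.

\begin{lem}\label{lem_rank}
We have $r\ge e+g+b$.
\end{lem}

\begin{proof}
If $B$ consists of one good region $R$, then $N_B$ is not a ball, since $k_R$ is knotted. So $r(N_B)\ge1$. By \eqref{eq_blocks} it is enough to show, for a large block $B$, that $r(N_B)$ exceeds the number of good regions in $B$.

For a piece $P$ in this block, let $Q_P$ be $\bd N_P$ with the interiors of the gates and of the type V annuli removed. It is connected, because each annulus is crossed once by the boundary of its dual disk in $N_P$, and this curve misses the other annuli. The union of the $Q_P$ is $\bd N_B$.

A \emph{rerouting} of a region $R$ is a choice, for each piece $P$ in $R$, of disjoint arcs on $Q_P$ that join the boundaries of the gates in the same pairs as $t_P$ does. Reroutings exist, because cutting a connected surface along an arc between different boundary circles leaves it connected. Joining the gates beyond their spheres turns a rerouting into a knot $k'_R$.

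\medskip
\noindent\textbf{Claim.} \emph{A good region has a rerouting for which $k'_R$ is nontrivial.}
\medskip

Suppose $\Omega$ is a properly embedded disk in $N_P$ whose boundary lies in $Q_P$ and crosses a rerouting twice. Twisting $N_P$ along $\Omega$ gives new reroutings, and it changes $k'_R$ by full twists on two strands. So Lemma~\ref{lem_twist} is available. There are four cases.

First suppose some $t_P$ has more than one arc. Take any rerouting, and join two entrance gates of $P$ by a path in $Q_P$ that misses it. The two gates and the path have a disk neighborhood in $\bd N_P$. Push its interior into $N_P$ to get $\Omega$. Then Lemma~\ref{lem_twist}(1) applies.

Next suppose some $\bd N_P$ contains a type V annulus. A neighborhood of the annulus and its dual disk in $N_P$ is a solid torus $W$, cut off by a disk $\Omega$. Choose a rerouting that misses $W$. Let $h$ be a curve in $Q_P\cap W$ parallel to a boundary circle of the annulus. This circle separates the two gates on its sphere, so $\lk(h,k'_R)=\pm1$. Band one arc of the rerouting to $h$, along a band in $Q_P$ that crosses $\bd\Omega$ once. Lemma~\ref{lem_twist}(2) applies to the new rerouting.

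Next suppose some $N_P$ has no type V annulus and is not a ball. Cut off a solid torus $W$ that misses the gates, and choose a rerouting that misses $W$. The punctured torus $Q_P\cap W$ contains the boundary of a meridian disk $\Omega$, and a simple closed curve that crosses $\bd\Omega$ exactly twice, in the same direction. Band one arc of the rerouting to this curve, along a band missing $\bd\Omega$. Then Lemma~\ref{lem_twist}(1) applies.

In the remaining case every $N_P$ is a ball and every $t_P$ is one arc. Since $R$ is good, these arcs are unknotted. They can be pushed into $\bd N_P$ with their ends fixed, which gives a rerouting with $k'_R$ isotopic to $k_R$. This proves the Claim.

Now reroute every region of $B$, using the Claim in the good ones. Slide the ends of the arcs around the gates until they match; this does not change the knots $k'_R$. The arcs form a single closed curve $k_B$ on $\bd N_B$, because they visit the gates in the same order as $k$. The spheres of $B$ exhibit $k_B$ as the connected sum of the $k'_R$.

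Any gate is a properly embedded disk in $N_B$ whose boundary meets $k_B$ once. A neighborhood of this disk and $k_B$ is a solid torus with longitude $k_B$, and $N_B$ is obtained from it by adding $1$--handles. So the exterior of $k_B$ is obtained from the exterior of $N_B$ by adding $2$--handles, and $r(N_B)\ge r(k_B)$. Theorem~\ref{thm_W} finishes the proof.
\end{proof}

We now show that a bad region with few ears has neighbors across circles of type II. For a region $R$ let $e(R)$ be the number of its boundary circles of types III and IV, and $d(R)$ the number of type II.

\begin{lem}\label{lem_bad}
Let $R$ be a bad region.
\begin{enumerate}
\item If $e(R)=0$, then $d(R)\ge3$, and $d(R)\ge5$ if $R$ is isolated.
\item If $e(R)=1$, then $d(R)\ge1$, and $d(R)\ge2$ if $R$ is isolated.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a piece that makes $R$ bad. It has no gates if $R$ is isolated, and two otherwise. A properly embedded disk separates the ball $N_P$, so its algebraic intersection number with the connected $t_P$ is $0$ or $\pm1$. By $(*)$, the piece contains no twist crossing. Also $\chi(N_P)=1$. So $P$ is a disk if it has no ear, and an annulus if it has one.

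Let $d\le d(R)$ be the number of type II arcs in $\bd P$. In the arguments below we may increase $d$ at will. To do so, remove from $P$ a small half-disk at the free boundary that contains a short segment of $\Delta$, and treat the new boundary arc as one of type II. This does not change the pair $(N_P,t_P)$.

Suppose $P$ is a disk, and that $d\le4$ if there are no gates and $d\le2$ if there are two. We may assume equality. Regard $P$ as a round disk. By Lemma~\ref{lem_strands}(1) its strands can be put in distinct levels of $P\x I$. Slide the two ends in each type II disk onto one vertical line, and straighten each strand within its level. If there are gates, close up $t_P$ in $\bd N_P$ by two vertical segments and a chord of the top face. We get a knot made of four horizontal chords and four vertical segments, an arc presentation in the sense of \cite{C95}. It projects to a quadrilateral inscribed in a circle, which has at most one crossing. So $t_P$ is unknotted, a contradiction. This proves (1), and also (2) when the ear does not lie in $P$.

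Suppose $P$ is an annulus with ear $\gamma$, and that $d\le1$ if there are no gates and $d=0$ if there are two. Again assume equality. If $\gamma$ has type IV, it gives one of the two gates. So $P$ has a single strand, and this strand joins the two boundary circles. By Lemma~\ref{lem_strands}(2) it is simple. It can therefore be pushed to the face of $P\x I$ opposite the $2$--handle, and $t_P$ is unknotted.

If $\gamma$ has type III, each boundary circle of $P$ meets $\Delta$ twice. Since $t_P$ is connected, both strands join the two circles. By Lemma~\ref{lem_strands}(2) we can push one strand to the top face of $P\x I$ and the other to the bottom face. Close them up by an arc in each of the two side annuli. This gives $t_P$, or its closure if there are gates, as a curve on the torus $\bd(P\x I)$ that crosses $\gamma$ once. Because of the $2$--handle, $\gamma$ bounds a disk outside $P\x I$. So the torus is unknotted and the curve is a trivial torus knot. This contradiction proves (2).
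\end{proof}

It remains to count. Keep all the vertices of $G$ but only the edges of types III and IV, and call the components \emph{clusters}. There are $n-e$ of them. Call a cluster \emph{bad} if all its regions are bad, and let $c$ be the number of bad clusters. At most $g$ clusters are not bad, so $n-e\le g+c$. By Lemma~\ref{lem_rank},
\begin{equation}\label{eq_excess}
n-r\le c-b.
\end{equation}

Suppose $T$ is positive braided. Then $G$ is a path, and by Lemma~\ref{lem_bad}(1) a bad cluster has more than one vertex. By Lemma~\ref{lem_bad}(2) each of its two end vertices has an edge of type II. There is room for only one such edge, so the end vertices are not isolated. The cluster is cut off from the rest of $G$ by these edges of type II, so it contains a large block. Hence $c\le b$, and \eqref{eq_excess} gives $n\le r$.

In the general case give each region $R$ the weight $1+d(R)$. A bad cluster either is one vertex with $e(R)=0$, or has at least two vertices with $e(R)=1$. By Lemma~\ref{lem_bad} its total weight is at least $4$, and at least $6$ if all its regions are isolated.

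Delete the edges of type II from $G$, leaving components $Z_1,\dots,Z_s$. Let $Z_i$ have total weight $w_i$, and let it contain $c_i$ bad clusters and $b_i$ large blocks. We claim that
\begin{equation}\label{eq_weight}
w_i-2\ge4(c_i-b_i).
\end{equation}
If $b_i\ge1$ this follows from $w_i\ge4c_i$. If $b_i=0$, then all edges of $Z_i$ have type III, so $Z_i$ is a single cluster of isolated regions. When this cluster is bad, $w_i\ge6$. When it is not, $c_i=0$, and $w_i\ge2$ because $n\ge2$. This proves \eqref{eq_weight}.

There are $s-1$ edges of type II, so $\sum w_i=n+2(s-1)$. Summing \eqref{eq_weight} and using \eqref{eq_excess}, we get
\[
n-2\ge4(c-b)\ge4(n-r).
\]
Thus $3n\le4r-2$, and both upper bounds are proved. \qed

\section{The Examples}

One construction attains both bounds. Take a tree with $r\ge2$ vertices. Represent the vertices by oriented round circles in the plane. Adjacent circles are to be tangent, with the same direction at the point of contact, and other pairs are to be disjoint. Such a picture can be drawn one circle at a time, and each new circle can be placed on either side of its neighbor.

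Replace each circle by a band. At each point of contact let the two bands join, with the left one (facing downstream) on top, and then split again. Declare some vertices of valence four to be \emph{hubs}, and arrange that in going around a hub one meets two contacts on the left and then two on the right. Leave the hubs untwisted, and put three positive half twists on every other circle. With the usual expanding semi-flow this is a positive template $T$. Its core is a planar graph of first Betti number $r$. So its exterior is a handlebody, $J=r-1$, and $r(T)=r$.

Draw five strands along each hub and two along every other circle. At a contact let the left circle have $a$ strands. Number the strands of the two circles together from the left, and merge them on the branch line according to the braid
\[
\sigma_a\,u\,u' .
\]
Here $u=\sigma_{a-1}\sigma_{a-2}$ if the left circle is a hub, $u'=\sigma_{a+1}\sigma_{a+2}$ if the right circle is a hub, and these words are empty otherwise. The braid preserves the order of the strands within each band, so it can be drawn on the joining chart. At the split return the first $a$ strands to the left circle and the rest to the right circle.

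Smoothing the crossing $\sigma_a$ at every contact leaves disjoint closed braid diagrams, one along each circle. Along a hub the braid is
\[
(\sigma_1\sigma_2)^2(\sigma_4\sigma_3)^2,
\]
whose closure is a sum of two trefoils. Along any other circle it is $\sigma_1^3$, whose closure is a trefoil. The full diagram joins these knots by single crossings in the pattern of a tree. So it is a knot $k$, namely their connected sum. If there are $h$ hubs, then
\[
F(k)=r+h .
\]

This knot is realized by a closed orbit. It passes from a given circle to a given neighbor exactly once, so its itinerary is not a proper power. There is a closed orbit with the same itinerary; see \cite{GHS}. For either curve, the order of two points on a branch line is found by following them until they separate at a split and counting the half twists on the way. So the two curves meet the branch lines in the same order and have the same knot type.

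For the braided bound, take a path with no hubs and draw its circles nested about the axis. Then $T$ is positive braided and $F(k)=r$.

For the general bound put $h=\lfloor(r-2)/3\rfloor$. If $h=0$ the preceding example serves. Otherwise take a path of $h$ hubs and attach $2h+2$ leaves so that every hub has valence four. Subdivide an edge to bring the number of vertices from $3h+2$ to $r$. Then
\[
F(k)=r+\left\lfloor\frac{r-2}{3}\right\rfloor=\left\lfloor\frac{4r-2}{3}\right\rfloor .
\]
This completes the proof of Theorem~\ref{thm_main}. For $r\ge5$ these templates exceed the braided bound, so they are positive templates that cannot be isotoped to positive braided ones.

\end{document}
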